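\documentclass[onecolumn,pre,aps]{revtex4-1}
\usepackage{amsmath,amssymb}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\E{\mathbb{E}}
\def\cL{\mathcal{L}}
\def\cA{\mathcal{A}}
\def\cE{\mathcal{E}}
\def\tO{\tilde{O}}
\def\eps{\varepsilon}
\def\Var{\operatorname{Var}}
\def\Cov{\operatorname{Cov}}
\def\sd{\operatorname{sd}}

\begin{document}

\title{Kardar-Parisi-Zhang exponents for an intrinsic growth model with overhangs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations indicate that a curve which grows along its normal, under surface tension and noise, shows Kardar-Parisi-Zhang (KPZ) scaling even when slopes are large and overhangs abound. We prove this for an off-lattice version of the dynamics whose rules are invariant under all rigid motions of the plane. The interface is a polygon with an adaptive number of vertices, and its loops are turned over instead of being removed. Whitney's formula for the turning number yields the exact nonequilibrium steady state and growth velocity. In that state, for any nonzero driving and any noise strength, we obtain $\alpha=\alpha_{\rm loc}=1/2$, together with upper and lower bounds that match up to logarithms and give $\beta=1/3$ and $z=3/2$. Without driving, $\beta\le 1/4$.
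\end{abstract}

\maketitle

\section{Introduction}

Growing interfaces are classified by the power laws that their fluctuations obey \cite{Barabasi}. The width increases with time as $t^\beta$, and correlations spread over distances $t^{1/z}$. In a system of size $L$ the width saturates at a value of order $L^\alpha$, while in a smaller window of size $l$ it scales as $l^{\alpha_{\rm loc}}$. Family-Vicsek (FV) scaling requires $\alpha_{\rm loc}=\alpha=\beta z$. For irreversible growth in one dimension the expected values are those of the Kardar-Parisi-Zhang (KPZ) equation \cite{KPZ}, namely $\alpha=1/2$, $\beta=1/3$ and $z=3/2$.

The KPZ equation presupposes a single-valued profile with small slopes. Whether its exponents survive without these assumptions is an old question \cite{Maritan}. Rodr\'{\i}guez-Laguna, Santalla and Cuerno \cite{RSC} addressed it by simulating the covariant equation
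\begin{equation}
\partial_t\mathbf r=\left(A_0+A_1K+A_n\eta\right)\mathbf u_n ,
\label{cov}
\end{equation}
where $K$ is the curvature, $\mathbf u_n$ the unit normal and $\eta$ a white noise. They represented the interface by an adaptive polygon, from which loops were removed. For large systems they measured $\alpha=0.51\pm0.03$, $\beta=0.33\pm0.01$ and $z=1.4\pm0.1$. Tracy-Widom statistics were later observed in a circular geometry \cite{SRC}.

Rigorous results have been obtained in neighboring settings. Gerasimovi\v{c}s, Hairer and Matetski \cite{GHM} derived the KPZ equation from forced curvature flow in a random medium, in a limit of vanishing noise in which the curve is a nearly flat graph. At fixed noise, the exponents are known for the KPZ equation itself \cite{BQS} and for non-integrable lattice models with product steady states \cite{LNS,KSZ}. These models are single-valued, and the proofs rely on order-preserving couplings. Recent preprints by Armstrong and by Bou-Rabee, Yang and Zhang, which we know through the account in \cite{KSZ}, report the full KPZ scaling limit for certain models of first- and last-passage percolation. In those models growth is an optimization over paths, a structure that the curvature term destroys. We are not aware of a proof of the exponents, or of an exact driven steady state, for an isotropic model having both surface tension and overhangs.

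In this work we provide both. We study a polygon that moves under the three mechanisms of Eq.~\eqref{cov}, with no small parameter. The rates differ from those simulated in \cite{RSC}, most notably in the treatment of self-intersections. They are chosen so that the driving preserves a Gibbs measure, as the nonlinearity of the one-dimensional KPZ equation does \cite{HHF}.

Our upper bound on the fluctuations follows the largest gap between the interface and an independent auxiliary curve. This observable is modeled on the exact corrector of the periodic KPZ equation \cite{GK}, and the wedge estimate that goes with it comes from Dunlap, Gu and Komorowski \cite{DGK}. Their formulas rest on the Cole-Hopf transformation, which we replace by a local geometric exchange between the two curves. Our lower bound tests the growth against the square of a slow mode, in the spirit of \cite{LQSY,Doyon}, and uses the dyadic argument of Young integration.

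Section~\ref{model} defines the model. Its steady state and the tools we need are derived in Section~\ref{tools}, and the observables are specified in Section~\ref{meas}. Section~\ref{results} states and proves the scaling laws, whose scope is discussed in Section~\ref{concl}.

\section{An intrinsic growth model for polygons}
\label{model}

\subsection{Geometric Preliminaries}

The interface is a periodic polygon with vertices $P_i\in\mathbb R^2$ and bonds $\mathbf b_i=P_{i+1}-P_i$, where $P_{i+N}=P_i+(L,L')$. Here $L$ is a large integer and $N$ is variable. The band geometry of \cite{RSC} is $L'=0$; other values will serve as an auxiliary device. The solid lies on the right as $i$ increases. All polygons will be in general position with probability one.

Let $\phi_i\in(-\pi,\pi)$ be the counterclockwise angle from $\mathbf b_{i-1}$ to $\mathbf b_i$, so that valleys have $\phi_i>0$. For $j\ge i+2$, set $s_{ij}=\operatorname{sign}(\mathbf b_j\times\mathbf b_i)$ if bonds $i$ and $j$ cross, and $s_{ij}=0$ otherwise.

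Given a point $Q$ on the curve, follow the argument of $Q'-Q$ continuously while $Q'$ returns along the curve from $+\infty$, where we take the principal value, to $Q$. The outcome is a determination of the tangent angle at $Q$. Call it $\psi_i$ when $Q$ is at the start of bond $i$. As $Q$ advances, this angle changes in only two ways. It jumps by $-2\pi s_{ij}$ when $Q$ passes through a later bond $j$, since the angle subtended by that bond jumps from $-\pi s_{ij}$ to $\pi s_{ij}$. It also jumps by $\phi_{i+1}$ at the next vertex. Hence
\begin{equation}
\psi_{i+1}-\psi_i=\phi_{i+1}-2\pi\sum_{j\ge i+2}s_{ij}.
\label{whitney}
\end{equation}
The sum of the right-hand side over a period vanishes, which is a periodic form of Whitney's formula \cite{Whitney}.

We define the height as $h(x)=\sum\pm y$. The sum runs over the points $(x,y)$ of the polygon, with a plus sign on bonds that point to the right and a minus sign on the others. The signs add up to one. For a simple curve, $h(x)$ measures the amount of solid on the vertical line at $x$.

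\subsection{Physical Model}

Fix a tension $f>0$, a vertex activity $\rho>0$, a remeshing rate $\Gamma>0$ and a driving $\eps\in[-1,1]$. With $\sigma^2=f^2+2\rho$, give each bond the isotropic weight
\begin{equation}
\omega(\mathbf b)=\frac{\rho}{\pi}K_0(\sigma|\mathbf b|)
=\int_0^\infty \rho\, e^{-\sigma^2\tau/2}\,
\frac{e^{-|\mathbf b|^2/2\tau}}{2\pi\tau}\,d\tau ,
\label{weight}
\end{equation}
where $K_0$ is the modified Bessel function. The energy $-\ln\omega$ of a long bond is asymptotically $\sigma$ times its length. The polygon evolves in continuous time by three kinds of moves, each applied to all periodic copies at once.

\begin{itemize}
\item \emph{Motion.} Let $\mu_i(dP)$ be the probability law proportional to $\omega(P-P_{i-1})\,\omega(P_{i+1}-P)\,d^2P$. Vertex $P_i$ jumps to $P$ at rate $[1+\eps(\phi_i-\phi)/2\pi]\,\mu_i(dP)$, where $\phi$ is its turning angle after the jump.

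\item \emph{Remeshing.} Each vertex is deleted at rate $\Gamma$. A vertex $P$ is inserted in bond $i$ at rate $\Gamma\,\omega(P-P_i)\,\omega(P_{i+1}-P)\,d^2P/\omega(\mathbf b_i)$.

\item \emph{Loop turning.} If bonds $i<j$ cross, then at rate $1-\eps s_{ij}$ the sequence $\mathbf b_i,\dots,\mathbf b_j$ is put in reverse order. This gives the arc a half turn about the midpoint of $P_i$ and $P_{j+1}$, and changes the sign of $s_{ij}$. If $j-i\ge N$, the half turn is applied to the whole curve.
\end{itemize}

\noindent Motion and deletion are suppressed when $N=1$. No rule refers to a substrate direction.

The terms of Eq.~\eqref{cov} can be read off the first rule. Let $\bar P_i$ be the midpoint of the chord $P_{i-1}P_{i+1}$, and $\mathbf u_n$ its normal pointing away from the solid. The law $\mu_i$ is symmetric about the chord and about its bisector. Therefore the mean velocity of the vertex is
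\begin{equation}
\eps\,c\,\mathbf u_n+\left(1+\frac{\eps\phi_i}{2\pi}\right)(\bar P_i-P_i),
\end{equation}
where $c>0$ depends only on the length of the chord. The first term is normal growth, so $\eps$ plays the role of $A_0$. The second is surface tension, since $\bar P_i-P_i\simeq\frac12 l_0^2K\mathbf u_n$ on a smooth curve sampled with spacing $l_0$. The scatter of the jumps is the noise. Its strength is measured by $\rho/f^2$, which will be seen to control the abundance of overhangs.

\section{Analytical Tools}
\label{tools}

\subsection{Steady State}

Consider the Gibbs measure
\begin{equation}
\mu\propto\sum_{N\ge1}\frac1N\prod_{i=1}^N\omega(\mathbf b_i)\,d^2P_i
\label{gibbs}
\end{equation}
on polygons $\gamma$ of given period, modulo vertical translations. Each of the three rules has rates $c_\eps$ that satisfy
\begin{equation}
\mu(d\gamma)\,c_\eps(\gamma,d\tilde\gamma)
=\mu(d\tilde\gamma)\,c_{-\eps}(\tilde\gamma,d\gamma).
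\label{balance}
\end{equation}
For loop turning this holds because the move is a linear involution that permutes the bonds. Thus the gain term in the master equation equals the loss term evaluated at $-\eps$.

Since $\phi$ has zero mean under $\mu_i$, the part of the total loss rate that depends on $\eps$ is
\begin{equation}
\eps\sum_{i=1}^N\Big(\frac{\phi_i}{2\pi}-\sum_{j\ge i+2}s_{ij}\Big)=0,
\label{noloss}
\end{equation}
by Eq.~\eqref{whitney}. Gain and loss therefore cancel on every configuration. The insertion rate in a bond is at most a constant times $1+|\mathbf b|$, and the total rate has finite mean, which excludes explosions. We conclude that \emph{$\mu$ is stationary for every $\eps$, and the time-reversed process is the one with driving $-\eps$.}

From now on $\mu$ refers to $L'=0$. Averages, $L^2$ norms and standard deviations in this steady state are written $\langle\cdot\rangle$, $\|\cdot\|$ and $\sd$. The generator is $\cL=\mathcal S+\eps\cA$, where $\mathcal S$ is symmetric and $\cA$ is antisymmetric. The Dirichlet form
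$\cE(g)=\frac12\langle\int c_\eps(\gamma,d\tilde\gamma)[g(\tilde\gamma)-g(\gamma)]^2\rangle$
does not depend on $\eps$.

Let $\Phi$ be an observable whose jumps are invariant under vertical translations. Subtracting the martingale decompositions of $\Phi$ for the two directions of time \cite{KLO}, we get
\begin{equation}
\Big\|\Phi_t-\Phi_0-\eps\int_0^t(\cA\Phi)_s\,ds\Big\|\le\sqrt{2t\,\cE(\Phi)}.
\label{fb}
\end{equation}

\subsection{Cells and Locality}

According to Eq.~\eqref{weight}, each bond can be decorated with a duration $\tau$ and a Brownian bridge of that duration joining its ends. Bonds produced by a move receive fresh decorations. This leaves Eq.~\eqref{balance} and the motion of the polygon unchanged.

After summing over $N$, the measure \eqref{gibbs} describes a Brownian path of duration $T$ spanning one period, with weight $e^{-f^2T/2}dT/T$. The vertices are its positions at the times of a Poisson process of rate $\rho$. We now use the cycle lemma of \cite{BCP}: a Brownian bridge from $0$ to $L$, cyclically shifted at its first passage through a level uniformly distributed within distance $L$ below its maximum, becomes a Brownian motion conditioned to first reach $L$ at time $T$. The density of this first-passage time is $L/T$ times the heat kernel, which accounts for the factor $1/T$. The following description results.

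Run a planar Brownian motion with drift $(f,0)$, with vertices at rate $\rho$. For integer $x$, let $Y_x$ be its ordinate when its abscissa first reaches $x$. Call the stretch between the passages through $x-1$ and $x$ \emph{cell} $x$, and put $u_x=Y_x-Y_{x-1}$. Let $\P$ be the law of the curve obtained by repeating $L$ independent cells periodically. Then $\P$, conditioned on $\sum u_x=L'$, is the Gibbs measure of period $(L,L')$. In particular $\P$ is stationary too. (Curves with no vertex have exponentially small probability and are ignored.)

Tilting each cell by $e^{\kappa u_x}$ gives a further stationary law $\P_\kappa$, with expectation $\E_\kappa$, in which the drift is rotated by $\vartheta=\arcsin(\kappa/f)$. Under $\P$ the variable $u_x$ is symmetric with variance $1/f$. A sum $U$ of $n$ of them has density $q_n(U)=fne^{fn}K_1(fr)/\pi r$, where $r^2=n^2+U^2$. Consequently, the density of $\mu$ relative to $\P$ on any $n\le 3L/4$ cells is
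\begin{equation}
q_{L-n}(U)/q_L(0)\le C,
\label{ens}
\end{equation}
and it equals $1+O((n+U^2)/L)$ when $n+U^2\ll L$.

We use the following conventions. Constants $c,C$ may depend on $f,\rho,\Gamma,\eps$, and $L$ is large. Put $\lambda=\ln L$. We write $a\lesssim b$, or $a=\tO(b)$, if $|a|\le\lambda^Cb$. A quantity is \emph{negligible} if it is smaller than every power of $1/L$, and an event is \emph{rare} if its probability is $O(e^{-c\lambda^3})$.

Call a curve \emph{regular} if each cell has duration, diameter and number of vertices at most $\lambda^3$, and any $\lambda^3$ consecutive cells contain a vertex. These variables have exponential tails, so irregular curves are rare under $\mu$ and under $\P_\kappa$ for $|\kappa|\le f/2$. By Eq.~\eqref{balance}, so are moves that lead to them. Total rates and height differences have moments bounded by powers of $L$. By H\"older's inequality, events of negligible probability then give negligible contributions, which we discard without further comment.

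On a regular curve, all bonds, backward excursions and loops have size $\lesssim1$ and contain $\lesssim1$ vertices. Hence the moves that affect a given abscissa have total rate $\lesssim1$, involve a region of size $\lesssim1$, and change $h$ and $Y$ by $\lesssim1$. For the same reason, the quantities
\begin{equation}
h(x)-Y_{\lfloor x\rfloor},\qquad \cL Y_x,\qquad j_x:=\cA Y_x
\label{local}
\end{equation}
are \emph{local}. By this we mean that, apart from the contribution of rare events, they are $\lesssim1$ and depend on $\lesssim1$ cells around $x$. The $\P_\kappa$-mean of a local quantity has $\kappa$-derivatives $\lesssim1$ at each fixed order. By taking finite differences, an identity for such a mean that holds up to negligible errors can be differentiated in $\kappa$.

\subsection{Relaxation of an Arc}

Given the polygon outside two vertices $P$ and $P'$, the arc between them is a Brownian bridge $\mathbf B$ sampled at a Poisson set of times $\Pi$. Its duration $T$ has density proportional to $T^{-1}\exp(-f^2T/2-|P'-P|^2/2T)$. Let $\nabla_i g$ be the change in $g$ when the interior vertex $i$ is deleted. We claim that, for any bounded function $g$ of the vertices,
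\begin{equation}
\Var g\le C\,\E\Big[(1+T)^2\sum_i(\nabla_ig)^2\Big].
\label{poinc}
\end{equation}

First fix $T$. The Poincar\'e inequality for Poisson processes \cite{LP} gives $\E\Var(g|\mathbf B)\le\E\sum_i(\nabla_ig)^2$. It therefore suffices to show that $\Var\E(g|\mathbf B)\le(1-\delta)\Var g$, with $\delta=c(1+T)^{-2}$. By duality, this holds if conditioning on $\Pi$ and the vertices multiplies the variance of every function of $\mathbf B$ by at most $1-\delta$.

On the $n$th Wiener chaos this conditioning acts as $\mathsf p^{\otimes n}\le\mathsf p\otimes1$. Here the projection $\mathsf p$ averages a zero-mean function $\zeta$ on $[0,T]$ over the intervals $I$ cut out by $\Pi$. So only $n=1$ needs checking. For $T\ge1$,
\begin{equation}
\int|\zeta|^2-\E\!\int|\mathsf p\zeta|^2
=\E\sum_I\frac1{2|I|}\iint_{I\times I}|\zeta(s)-\zeta(s')|^2
\ge c\iint_{|s-s'|\le1}|\zeta(s)-\zeta(s')|^2
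\ge\frac{c'}{T^2}\int|\zeta|^2 .
\end{equation}
The first inequality holds because two times within unit distance share an interval of length at most $3$ with probability bounded below. The second follows by chaining steps of length at most one. For $T<1$, the set $\Pi$ is empty with probability at least $e^{-\rho}$, which suffices.

Now let $T$ vary, and rescale $\Pi$ to the unit interval. The law of $\Pi$ and the vertices has Fisher information $2\rho T$ with respect to $\ln T$, half from the Poisson count and half from the Gaussian covariance. Thus $|\partial_{\ln T}\E(g|T)|^2\le2\rho T\Var(g|T)$. The variable $\ln T$ has a density $e^{-\mathcal U}$ with $\mathcal U''\ge f^2T/2$. The Brascamp-Lieb inequality \cite{BL}, $\Var F\le\E[F'^2/\mathcal U'']$, then gives $\Var\E(g|T)\le(4\rho/f^2)\,\E\Var(g|T)$. This proves Eq.~\eqref{poinc}.

\section{Measurements}
\label{meas}

The morphology at saturation is described by the global width $W_s=\langle\overline{(h-\overline h)^2}\rangle^{1/2}$, where the bar is the average over $0\le x\le L$. The local width $w(l)$ is the same quantity computed in a window of length $l$.

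To study the dynamics we start from the steady state and observe the layer grown up to time $t$. Its thickness and width are
\begin{equation}
d(x,t)=h(x,t)-h(x,0),\qquad
W(t)=\big\langle\overline{(d-\overline d)^2}\big\rangle^{1/2}.
\end{equation}
Translation invariance gives $W(t)=\|d(x,t)-\overline d\|\le\sd d(x,t)$ for every $x$. Also $W(0)=0$ and $W(t)\le2W_s$.

The convention used to define the height of an overhang is immaterial. On a regular curve, the highest and lowest points above $x$ differ from $h(x)$ by $\lesssim1$. The same holds if loops are erased before the measurement. All the results below are unaffected by such changes.

\section{Results}
\label{results}

We shall prove the following statements, for arbitrary $f,\rho,\Gamma>0$ and large $L$.

\begin{itemize}
\item \emph{Steady state.} For every $\eps$, and for $0<l\le L$,
\begin{equation}
W_s=\sqrt{\frac{L}{12f}}+\tO(1),\qquad
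w(l)=\sqrt{\frac{l}{6f}\Big(1-\frac{l}{2L}\Big)}+\tO(1).
\label{statics}
\end{equation}
The growth velocity is $\eps/(\pi f)+\tO(1/L)$.

\item \emph{Driven dynamics.} For every $\eps\ne0$ there is a constant $C$ such that
\begin{equation}
\frac{t^{1/3}}{(\ln L)^{C}}\le W(t)\le\sd d(x,t)\le(\ln L)^C\,t^{1/3}
\qquad\text{for}\quad(\ln L)^C\le t\le\frac{L^{3/2}}{(\ln L)^{C}}.
\label{main}
\end{equation}

\item \emph{No driving.} For $\eps=0$ and $1\le t\le L^2$, one has $W(t)\lesssim t^{1/4}$.
\end{itemize}

\noindent Equation~\eqref{statics} says that $\alpha=\alpha_{\rm loc}=1/2$, so that scaling is not anomalous. Equation~\eqref{main} says that $\beta=1/3$. It also shows that, up to logarithms, the width reaches its saturation scale at time $L^{3/2}$, so that $z=3/2$.

\subsection{Morphology and Velocity}

Under $\mu$ the $u_x$ are exchangeable and sum to zero. Hence $\langle(Y_l-Y_0)^2\rangle=\langle u_1^2\rangle\,l(L-l)/(L-1)$, and Eq.~\eqref{ens} gives $\langle u_1^2\rangle=1/f+\tO(1/L)$. Averaging over pairs of points in a window and using Eq.~\eqref{local} yields Eq.~\eqref{statics}.

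As $L\to\infty$, a bond has density $\omega(\mathbf b)e^{fb_x}$, so its horizontal component $b_x$ has density $(\rho/\sigma)e^{fb_x-\sigma|b_x|}$. The fraction of bonds that point backwards is thus $\frac12[1-(1+2\rho/f^2)^{-1/2}]$. It takes every value in $(0,1/2)$ as the noise strength varies.

Next we compute the velocity at any tilt $|\kappa|\le f/2$. Let $n=\lfloor L/10\rfloor$, and let $i_\pm$ be the first vertices with abscissa beyond $\pm n$. Consider the motions of $P_{i+1}$ and the turnings of loops $(i,j)$, for $i_-\le i<i_+$. Membership in this family is decided by the vertices up to $P_i$, which the move does not alter, so the family is closed under reversal. By Eq.~\eqref{whitney}, the coefficient of $\eps$ in its total rate is $a=(\psi_{i_+}-\psi_{i_-})/2\pi$.

The family contains every motion or turning that changes $Y_0$, and none that changes $Y_{-2n}$. With $F=Y_0-Y_{-2n}$, Eq.~\eqref{balance} therefore gives $\E_\kappa j_0=-2\E_\kappa[Fa]$. The angles $\psi_{i_\pm}$ are local and have equal means, and $\psi_{i_+}$ is independent of $F$. Hence
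\[
\E_\kappa j_0=\frac1\pi\Cov_\kappa(F,\psi_{i_-})=\frac1\pi\,\partial_\kappa\E_\kappa\psi_{i_-}.
\]
By locality we may evaluate the last mean on an infinite sequence of independent cells. By the strong Markov property, the polygon after $P_{i_-}$ is then a random walk whose law is symmetric about the direction $\vartheta$. So $\E_\kappa\psi_{i_-}=\vartheta$. Since $\mathcal S$ contributes no mean velocity, we have up to negligible errors
\begin{equation}
\E_\kappa j_x=J(\kappa):=\frac1{\pi\sqrt{f^2-\kappa^2}},\qquad
\E_\kappa\cL Y_x=\eps J(\kappa)=\frac{\eps}{\pi f\cos\vartheta}.
\label{vel}
\end{equation}
The normal velocity is $\eps/\pi f$ in every direction, as isotropy requires. Equation~\eqref{ens} transfers the case $\kappa=0$ to $\mu$. We shall need the values $J'(0)=0$ and $J''(0)=1/\pi f^3$.

\subsection{A Slowly Varying Height}
\label{slow}

Let $R$ be an integer with $\lambda^{C_0}\le R\le L/100$. The constant $C_0$ is taken so large that $R$ far exceeds all the logarithmic lengths introduced below. Let $\chi(s)$ be the odd function equal to $s$ on $[0,1]$, to $1$ on $[1,4]$, to $5-s$ on $[4,5]$, and to zero for $s>5$.

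Draw an auxiliary curve $\gamma'$ from the law $\Q$ in which the cells are independent, with tilts $\kappa_x=\lambda R^{-1/2}\chi(x/R)$. Place it so that $Y'_{-6R}=0$. Over $[-R,R]$ its mean profile is a valley of depth of order $\lambda R^{1/2}$. Its density is
\begin{equation}
\varrho=\frac{d\Q}{d\P}\propto\exp\sum_x\eta_xY'_x,\qquad
\eta_x=\kappa_x-\kappa_{x+1}=\tO(R^{-3/2}).
\label{rho}
\end{equation}
Since $\sum\kappa_x^2\le C\lambda^2$, each moment of $\varrho$ is at most $e^{C\lambda^2}$. Events that are rare under $\P$ thus remain rare under $\Q$. Define
\begin{equation}
D(x)=h(x)-h'(x),\qquad
M=\max_{x\in\mathbb Z+\frac12,\ |x|<R}D(x),\qquad
\Phi(\gamma)=\E_\Q M.
\end{equation}
We shall show that $\Phi$ has the following properties.

\begin{itemize}
\item[(a)] $\|\Phi-Y_0\|\lesssim R^{1/2}$.

\item[(b)] $\cE(\Phi)\lesssim R^{-1/2}$.

\item[(c)] $\cA\Phi={\rm const}+V_1+V_2$, where $\|V_2\|\lesssim R^{-1}$. The term $V_1$ is a function of the polygon, bounded by a power of $L$, and for bounded functions $g$ of the polygon
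\begin{equation}
|\langle gV_1\rangle|\lesssim R^{-1/4}\,\cE_R(g)^{1/2},
\label{hminus}
\end{equation}
up to a negligible multiple of $\sup|g|$. Here $\cE_R$ is the part of $\cE$ due to deletions of vertices with abscissa in $[-2R,2R]$.
\end{itemize}

\noindent By construction, $\Phi-Y_0$ and $V_2$ will depend only on the cells in $[-2R,2R]$, up to negligible errors. The proofs of their norm bounds apply verbatim when $\gamma$ has law $\P$ instead of $\mu$. Property (a) is the maximal inequality for sums of independent variables. The other two take five steps.

\paragraph*{Step 1: near-maxima.}
Choose $k\lesssim1$ such that every move between regular curves is \emph{small}. This means that its old and new arcs fit together in a vertical strip of width $k$, and that it changes $h$ by at most $k$. A small move can alter $M$ only if it covers a half-integer $x$ with $D(x)\ge M-k$. Let $p_x(\gamma)$ be the $\Q$-probability of this inequality. We claim that
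\begin{equation}
\langle p_x^2\rangle\lesssim R^{-3/2}.
\label{wedge}
\end{equation}

For $|x|>R/2$, the inequality requires a fluctuation of order $\lambda R^{1/2}$ against the valley. This has probability $O(e^{-c\lambda^2})$, which is negligible.

For $|x|\le R/2$, note that $\langle p_x^2\rangle$ is the probability that the inequality holds for two independent auxiliary curves $\gamma'$ and $\gamma''$. In that case neither $Y-Y'$ nor $Y-Y''$ rises more than $\tO(1)$ above its value at $\lfloor x\rfloor$, within $n=\lfloor R/\lambda^4\rfloor$ cells on either side. On these cells we may replace all three laws by $\P$ at the cost of a constant factor. For $\mu$ this follows from Eq.~\eqref{ens}. For $\Q$, the sum of $\kappa_y^2$ over these cells is $O(\lambda^{-2})$, so the density exceeds $e$ only with negligible probability.

By the Koml\'os-Major-Tusn\'ady theorem \cite{KMT}, each of the three walks can be coupled to a Brownian motion within distance $\lambda^2$, except with negligible probability. The two differences have correlation $1/2$. In coordinates that make them a standard planar Brownian motion, the allowed quadrant becomes a wedge of opening $\theta=2\pi/3$. The probability of staying in such a wedge for a time $n$, starting at distance $r$ from its apex, is at most $C(r^2/n)^{\pi/2\theta}$ \cite{Spitzer}. Each of the two independent sides thus contributes $\tO(R^{-3/4})$, which proves Eq.~\eqref{wedge}.

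A small move changes $\Phi$ by at most $k\sum p_x$, the sum running over the half-integers that it covers. Hence $\cE(\Phi)\lesssim\sum_x\langle p_x^2\rangle$, and (b) follows.

\paragraph*{Step 2: lenses.}
Let $\cA'$ act on $\gamma'$, and write
\begin{equation}
\cA\Phi=\E_\Q G-\E_\Q\cA'M,\qquad G=(\cA+\cA')M.
\label{split}
\end{equation}
We shall find a local transformation that reverses the sign of $G$. This requires places where the curves can be cut and rejoined without changing their weights.

Give each curve its own unit square lattice, with columns at integer $x$ and a uniformly random vertical offset. Let $\mathcal D=(0,\frac14)\times(-\frac14,\frac14)$, and let $\omega_0$ be the weight of a bond of unit length. Suppose that a bond from $P$ to $P'$ has $O-P\in\mathcal D$ and $P'-O\in\mathcal D$ for some lattice point $O$. We then tag it with probability $\omega_0/\omega(P'-P)\le1$. A tagged bond has the constant weight $\omega_0$, so its two ends decouple. If no other bond meets the vertical line through $O$, we call $O$ a \emph{pin}.

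Given pins $O_a$ and $O_b$ at abscissas $a<b$, the vertices between them are independent of the rest. Their law is the product of their bond weights, subject to three constraints: they lie in the strip $a<x<b$, the first is in $O_a+\mathcal D$, and the last is in $O_b-\mathcal D$. Up to translation this law depends only on $O_b-O_a$. It is invariant, tags included, under the half turn that exchanges $O_a$ and $O_b$.

A \emph{common pin} is an integer in $[-R,R]$ at which both curves have a pin. Its \emph{level} is the ordinate of the pin of $\gamma$ minus that of the pin of $\gamma'$. A \emph{lens} is an interval $H=[a,b]$ between two common pins of equal level, such that all common pins inside it have a higher level. Two lenses are either nested or have disjoint interiors.

In a lens the two curves have the same displacement $O_b-O_a$. We can therefore give both pieces a half turn and exchange them between the curves, drawing fresh decorations for the new bonds. On the event that $H$ is a lens, this \emph{exchange} has the following properties.

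\begin{itemize}
\item It is an involution on pairs of tagged polygons. Under $\mu\otimes\P$, the joint law of the configurations before and after it is symmetric.
\item It replaces $D(x)$ by $D(a+b-x)$ at the half-integers in $H$, and leaves $D$ unchanged at the others. It mirrors the common pins in $H$ and their levels in the same way.
\item It reverses the signs of all $\phi_i$ and $s_{ij}$ inside the pieces, because these are now traversed backwards.
\end{itemize}

Assign each small move of either curve to the smallest lens, if there is one, whose open strip contains its old and new arcs. Let $G_H$ be the part of $G$ due to the moves assigned to $H$, with $G_H=0$ if $H$ is not a lens. The exchange mirrors the lenses inside $H$, so it maps the moves assigned to $H$ bijectively onto the moves assigned to $H$. Corresponding moves change $M$ by the same amount, and the coefficients of $\eps$ in their rates are opposite. Therefore
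\begin{equation}
G_H\mapsto-G_H\quad\text{under the exchange in }H.
\label{odd}
\end{equation}

\paragraph*{Step 3: lenses are short.}
We claim that there is $k_1\lesssim1$ with the following property. Outside a rare event, whenever $|x|\le R/2$ and $D(x)\ge M-k$, the interval $[x-k,x+k]$ lies in the interior of a lens of length at most $k_1$. We shall use only that $D\le D(x)+k$ within distance $k_1$ of $x$. The claim thus concerns $\lesssim1$ cells at a time, and it suffices to prove it for two infinite sequences of independent untilted cells.

The weights factorize at a common pin, so the stretches between successive common pins are independent and identically distributed. The levels form a random walk with integer steps. These are symmetric, and equal $\pm1$ with positive probability.

To bound the gaps, divide $n^2$ cells into $n$ blocks of $n$ cells. Whatever the earlier blocks are, with probability at least $c$ both curves have a tagged bond at the middle of the next block, and no other bond of that block meets its line. Bonds from outside the block reach this line with probability $O(e^{-cn})$. So the probability of finding no common pin is $O(e^{-cn})$. Gaps and steps therefore have stretched exponential tails. In particular they have finite variance, and are $\lesssim1$ outside a rare event.

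Follow the levels leftwards from the last common pin before $x-k$, and rightwards from the first one after $x+k$. This gives two independent walks. Choose a target one unit below all levels seen so far, including those between the starting points. Run each walk until it is at or below the target. The descending ladder heights have finite mean and equal one with positive probability. By the renewal theorem, each walk lands exactly on the target with probability at least $c$. If both do, we have found a lens. Otherwise we repeat with a new target.

A sequence of $\lambda^3$ failures is rare, and in that many attempts the target drops by $\lesssim1$. The levels also stay below $D(x)+\tO(1)$. Both walks are thus confined to a band of some width $k'\lesssim1$ during the search. Confinement for more than $k'^2\lambda^3$ steps is rare, which proves the claim.

\paragraph*{Step 4: the drift of the pair.}
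By Steps 1 and 3 we may replace $G$ by $\sum_HG_H$, where $H$ runs over integer intervals of length at most $k_1$. We may also set $G_H$ to zero whenever $|G_H|$ exceeds a suitable $k_2\lesssim1$, which preserves Eq.~\eqref{odd}. Let $\tilde\varrho_H$ be the value of $\varrho$ after the exchange in $H$. Define
\begin{equation}
V_1=\sum_H\E_\Q\big[G_H\min(1,\tilde\varrho_H/\varrho)\big],
\end{equation}
where the average includes the lattices, the tags and the fresh decorations.

By Eq.~\eqref{rho}, $\tilde\varrho_H/\varrho=1+\tO(R^{-3/2})$. Given $\gamma$, the probability that $G_H\ne0$ is at most $p_H=\sum_{x\in H}p_x$. Equation~\eqref{wedge} then gives
\begin{equation}
\|\E_\Q G-V_1\|\lesssim R^{-3/2}\sum_x\|p_x\|\lesssim R^{-5/4}.
\label{rest}
\end{equation}

Now $\langle gV_1\rangle$ is the mean of $\sum_Hg\,G_H\min(\varrho,\tilde\varrho_H)$ under $\mu\otimes\P$. Consider the arc of $\gamma$ that joins the outer ends of its two tagged bonds at $a$ and $b$. Let $g_H$ be the average of $g$ over this arc, under the law used in Eq.~\eqref{poinc}. Both $g_H$ and $\min(\varrho,\tilde\varrho_H)$ are invariant under the exchange. By Eq.~\eqref{odd}, we can thus replace $g$ by $g-g_H$. We average over $\gamma'$ first and then apply the Cauchy-Schwarz inequality, obtaining
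\begin{equation}
|\langle gV_1\rangle|\lesssim
\Big(\sum_H\langle p_H^2\rangle\Big)^{1/2}
\Big(\sum_H\big\langle(g-g_H)^2\,\mathbf 1_{\{\gamma\text{ has pins at }a,b\}}\big\rangle\Big)^{1/2}.
\end{equation}
The first factor is $\tO(R^{-1/4})$ by Eq.~\eqref{wedge}.

In the second factor, enlarge the sum to all arcs shorter than a period whose ends have abscissas in $[-R-1,R+1]$ and at most $k_1+1$ apart. This condition involves only the polygon outside the arc, so Eq.~\eqref{poinc} applies. On a regular curve these arcs have $T\lesssim1$, and each vertex belongs to $\lesssim1$ of them. Irregular curves contribute a negligible multiple of $\sup g^2$. The second factor is therefore $\tO(\cE_R(g)^{1/2})$, which proves Eq.~\eqref{hminus}.

\paragraph*{Step 5: the drift of the auxiliary curve.}
Fix a regular $\gamma$. In this step all cell variables refer to $\gamma'$, and all averages are taken under $\Q$. The function $\bar M=M+Y'_{-6R}$ does not depend on the vertical position of $\gamma'$, and $\E_\Q\cA'M$ differs from $\E_\Q\cA'\bar M$ by a constant.

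We use the antisymmetry of $\cA'$ under $\P$ and expand the exponential in Eq.~\eqref{rho}. The moves that change $\varrho$ have total rate $\lesssim R$, so $\cA'\varrho/\varrho=\sum_x\eta_xj_x+\tO(R^{-2})$. Since $\bar M$ has standard deviation $\lesssim R^{1/2}$,
\begin{equation}
\E_\Q\cA'\bar M=-\Cov\Big(\bar M,\frac{\cA'\varrho}{\varrho}\Big)
=-\sum_{|x|\le5R}\eta_x\Cov(\bar M,j_x)+\tO(R^{-3/2}).
\label{aux}
\end{equation}

Enlarge $k$ so that it bounds the range of the local quantities \eqref{local}. Let $B$ be the block of cells within distance $k$ of $x$, with total increment $U_x$ of mean $\bar U_x$. Let $X$ be the position of the maximum of $D$. Define $M_x$ in the same way as $\bar M$, but omitting the half-integers within distance $3k$ of $x$. Then $M_x=\bar M$ unless $|X-x|\le3k$, in which case they differ by $\lesssim1$. Thus $\sum_x|\bar M-M_x|\lesssim1$.

Given the cells outside $B$, the function $M_x$ depends on $B$ only through $U_x$, and has the form $\max(M_-,M_+-U_x)$. It is convex, and its slope $\dot M_x$ equals $0$ or $-1$. Its excess over the tangent at $\bar U_x$ lies between zero and $(U_x-\bar U_x)[\dot M_x(U_x)-\dot M_x(\bar U_x)]$. Since $j_x\lesssim1$ depends only on $B$,
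\begin{equation}
|\Cov(M_x,j_x)|\lesssim|\Cov(U_x,j_x)|+\E_\Q\big[(U_x-\bar U_x)\dot M_x(U_x)\big].
\end{equation}

The tilts are $\lesssim R^{-1/2}$, so $\Cov(U_x,j_x)=J'(0)+\tO(R^{-1/2})=\tO(R^{-1/2})$. In the last term, $\dot M_x=-\mathbf 1_{\{X>x\}}$ unless $|X-x|\le3k$. Its sum over $x$ is therefore
\[
-\E_\Q\sum_{-5R\le x<X}(U_x-\bar U_x)+\tO(1),
\]
which is $\tO(R^{1/2})$ by the maximal inequality. Hence $\sum_x|\Cov(\bar M,j_x)|\lesssim R^{1/2}$, and the expression \eqref{aux} is $\tO(R^{-1})$. Together with Eqs.~\eqref{split} and \eqref{rest}, this completes the proof of (c).

\subsection{Upper Bound}

Consider an averaged height $F=\sum_x\varphi_xY_x$, with $|\varphi_x|\le1/l$ and $\varphi_x=0$ for $|x|>7l$, where $1\le l\le L/100$. We show that
\begin{equation}
\sd(F_t-F_0)\lesssim(1+t)^{1/3}\min\Big\{1,\frac{(1+t)^{1/3}}{l^{1/2}}\Big\},
\qquad 0\le t\le(L/200)^{3/2}.
\label{upper}
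\end{equation}

Let $\bar\Phi$, $\bar V_1$ and $\bar V_2$ be the sums of the translates of $\Phi$, $V_1$ and $V_2$, with weights $\varphi_x$. Put $m=\min(1,R/l)^{1/2}$. Under $\P$, translates of $\Phi-Y_0$ or $V_2$ that are more than $5R$ apart are independent. By Eq.~\eqref{ens}, the variances of their sums under $\mu$ are at most a constant times those under $\P$. Thus $\sd(\bar\Phi-F)\lesssim mR^{1/2}$ and $\sd\bar V_2\lesssim mR^{-1}$.

Each move affects at most $C\min(R,l)$ of the translates of $\Phi$ or of $\cE_R$. The Cauchy-Schwarz inequality then gives $\cE(\bar\Phi)\le b^2$ and $|\langle g\bar V_1\rangle|\le b\,\cE(g)^{1/2}$, for some $b\lesssim mR^{-1/4}$.

The time integral of $\bar V_1$ is controlled by the resolvent argument of Kipnis and Varadhan \cite{KLO}. The function $g=(t^{-1}-\cL)^{-1}\bar V_1$ is bounded by a power of $L$, and it satisfies $\|g\|^2/t+\cE(g)=\langle g\bar V_1\rangle$. Both terms on the left are therefore at most $b^2$, up to negligible errors. Now $\int_0^t\bar V_1\,ds$ equals $t^{-1}\int_0^tg_s\,ds+g_0-g_t$, plus a martingale of variance $2t\cE(g)$. Its norm is at most $5bt^{1/2}$.

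Inserting these estimates in Eq.~\eqref{fb}, we find
\begin{equation}
\sd(F_t-F_0)\lesssim m\big(R^{1/2}+t^{1/2}R^{-1/4}+tR^{-1}\big).
\end{equation}
The choice $R=\lceil\max(t^{2/3},\lambda^{C_0})\rceil$ proves Eq.~\eqref{upper}. For $F=Y_0$ it gives the upper bound in Eq.~\eqref{main}.

For $\eps=0$, apply Eq.~\eqref{fb} directly to $F=l^{-1}\sum_{x=1}^lY_x$. We have $\|F-Y_0\|\lesssim l^{1/2}$ and $\cE(F)\lesssim1/l$. Hence $\sd d(0,t)\lesssim l^{1/2}+(t/l)^{1/2}$, and $l=\lceil t^{1/2}\rceil$ gives $W(t)\lesssim t^{1/4}$.

\subsection{Lower Bound}

By Eq.~\eqref{vel}, a tilted stretch of interface changes height faster than a horizontal one. The upper bound shows that spontaneous tilts last long enough for this difference to accumulate. To make this precise, take an integer $l$ with $\lambda^{C_0}\le l\le L/100$, and set
\begin{equation}
Z=\sum_x\chi(x/l)\,u_x,\qquad
F=\frac1l\sum_{2l<x\le3l}(Y_x-Y_{x+4l}),\qquad
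\mathcal C(s)=\langle Z_0^2\,(F_s-F_0)\rangle .
\end{equation}
Both $Z$ and $F$ are averaged heights whose weights sum to zero, so their time increments have zero mean. Moreover, $Z\lesssim l^{1/2}$ except with negligible probability. Equation~\eqref{upper} gives
\begin{equation}
\|F_s-F_0\|\lesssim(1+s)^{2/3}l^{-1/2},\qquad
\|Z_s^2-Z_0^2\|\lesssim(1+s)^{2/3}.
\label{holder}
\end{equation}

We first compute the initial slope $\langle Z^2\cL F\rangle$. For $2l<x\le3l$, let $B$ and $B'$ be the blocks of $n\lesssim1$ cells on which $\cL Y_x$ and $\cL Y_{x+4l}$ depend. Call their increments $U$ and $U'$. Since $\chi=1$ on $B$ and $\chi=0$ on $B'$, we have $Z=U+Z_*$, where $Z_*$ involves neither block. Exchanging the two blocks preserves $\mu$, so
\begin{equation}
\langle Z^2(\cL Y_x-\cL Y_{x+4l})\rangle
=\langle(U^2-U'^2)\,\cL Y_x\rangle+2\langle(U-U')Z_*\,\cL Y_x\rangle .
\end{equation}
Because $\chi$ is odd and the cells are exchangeable, the mean of $Z_*$ given both blocks is $n(U+U')/(L-2n)$. The last term is thus $\tO(1/L)$. In the first term we may replace $\mu$ by $\P$ with the same accuracy, and it then becomes $\partial_\kappa^2\E_\kappa\cL Y_x$ at $\kappa=0$. By Eq.~\eqref{vel},
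\begin{equation}
\langle Z^2\cL F\rangle=\frac{\eps}{\pi f^3}+\tO(1/L).
\end{equation}

Next we show that this slope persists. Locality gives $\|\cL F\|\lesssim l^{-1/2}$. Since $\mathcal C(s)=\int_0^s\langle Z_0^2(\cL F)_r\rangle dr$, Eq.~\eqref{holder} implies that $\mathcal C(s)/s=\langle Z^2\cL F\rangle+\tO(l^{-1/2})$ for $1\le s\le2$. For longer times, stationarity provides the identity
\begin{equation}
\mathcal C(2s)-2\,\mathcal C(s)=-\big\langle(Z_s^2-Z_0^2)(F_{2s}-F_s)\big\rangle .
\end{equation}
By Eq.~\eqref{holder}, doubling any $s\ge1$ changes $\mathcal C(s)/s$ by $\tO(s^{1/3}l^{-1/2})$. We sum this geometric series over $s=t/2,t/4,\dots$, down to a value in $[1,2)$, and obtain
\begin{equation}
\frac{\mathcal C(t)}t=\frac{\eps}{\pi f^3}+\tO\big(t^{1/3}l^{-1/2}\big).
\label{slope}
\end{equation}

Let $\eps\ne0$, and choose $l=\lceil\lambda^{C_1}t^{2/3}\rceil$, with $C_1\ge C_0$ so large that the error in Eq.~\eqref{slope} is less than half the main term. This choice satisfies $l\le L/100$ throughout the range of Eq.~\eqref{main}, provided that $C$ is large enough. Since $\|Z^2\|$ is at most a constant times $l$,
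\begin{equation}
\|F_t-F_0\|\ge\frac{|\mathcal C(t)|}{\|Z^2\|}\ge c\,\lambda^{-C_1}t^{1/3}.
\end{equation}
The weights of $F$ sum to zero and their absolute values sum to two. Hence $\|F_t-F_0\|\le2W(t)+\tO(1)$. For $t\ge\lambda^C$ the last term can be absorbed, and the proof of Eq.~\eqref{main} is complete.

These bounds also locate the correlation length directly, up to logarithms. For $l\ll t^{2/3}$, the difference $d(x+l,t)-d(x,t)$ has norm $\lesssim l^{1/2}\ll t^{1/3}$, so the two points move together. For $l\gg t^{2/3}$, Eq.~\eqref{upper} shows that the average of $d$ over a window of length $l$ fluctuates much less than $t^{1/3}$.

\section{Conclusions and Outlook}
\label{concl}

We have shown that normal growth, surface tension and noise produce the KPZ exponents in a model that is exactly isotropic. The result holds at fixed parameters, including those for which almost half of the bonds point backwards. It agrees with the exponents measured in \cite{RSC}, and with the absence of anomalous scaling reported there. In addition, the steady state, the roughness amplitude and the velocity are obtained in closed form.

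The proof does not cover the algorithm of \cite{RSC} itself, nor a continuum limit of Eq.~\eqref{cov}. Our polygon may cross itself, and the bias of the loop moves is tied to the driving so that Eq.~\eqref{noloss} holds. The steady state under irreversible loop removal remains unknown. For the same reason, our bound $\beta\le1/4$ at $\eps=0$, where the dynamics is reversible, does not decide whether the KPZ behavior seen in \cite{RSC} at $A_0=0$ is asymptotic.

Within the present model, the dynamical bounds concern growth from the steady state and carry logarithmic factors. Removing these factors, treating flat and circular initial conditions, and identifying the limiting height distribution are left open. Equations~\eqref{statics} and \eqref{vel} fix both nonuniversal constants of KPZ scaling theory. The model can therefore be compared with the universal distributions without any fitted scale factor.

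\end{document}
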